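\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bH}{{\mathbf H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Open String Invariants and Exponential Networks]
{Open String Invariants and Exponential Networks of Toric Calabi-Yau 3-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth semi-projective toric Calabi-Yau $3$-fold with an inner or outer brane,
we prove that near the large radius limit the Ooguri-Vafa disc invariants count solitons of the exponential network on the mirror curve.
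This holds for every D0-brane charge and all but finitely many framings.
It proves a conjecture of Gupta and Longhi for toric branes, and includes geometries with compact divisors.
The main step identifies the characteristic polynomial of the monodromy of the network with the equation of the mirror curve in flat coordinates.
We also recover the genus $0$ Gopakumar-Vafa invariants from two-way streets of the networks.
\end{abstract}

\maketitle

\section{Introduction}

The mirror curve of a toric Calabi-Yau $3$-fold is expected to determine its BPS numbers in two different ways.
They can be extracted from expansions of abelian integrals on the curve,
and they should also be obtained by counting webs of geodesics drawn on it.
The first statement is now a theorem.
In this work we prove the second one for disc invariants.

Ooguri and Vafa \cite{OV} predicted that open string invariants are governed by integers which count BPS states.
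Aganagic-Vafa \cite{AV} and Aganagic-Klemm-Vafa \cite{AKV} conjectured that the disc potential is the integral of $\log y\, d\log x$ on the mirror curve.
Zhou \cite{Zho} proved this for the resolved conifold with an outer brane in any framing,
gave closed formulas for the Ooguri-Vafa numbers, and asked for their combinatorial meaning.
The conjecture was proved in general by Fang and Liu \cite{FL},
and its extension to all genera by Eynard-Orantin \cite{EO} and Fang-Liu-Zong \cite{FLZ}.
Integrality for outer branes was established by Yu \cite{Yu}.
In these works the BPS numbers arise from rational invariants by M\"obius inversion.

A direct count on the curve was proposed by Klemm, Lerche, Mayr, Vafa and Warner \cite{KLMVW},
and was developed into the theory of spectral networks by Gaiotto, Moore and Neitzke \cite{GMN}.
The version for mirror curves, called exponential networks, is due to Eager, Selmani and Walcher \cite{ESW}.
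Banerjee, Longhi and Romo \cite{BLR1} supplied the counting rules.
Three walls start at each branch point of the projection to the $x$-plane,
and new walls are born wherever walls meet.
The walls carry paths on the curve, called solitons, with integer multiplicities.
The resulting counts have been compared with enumerative invariants in examples \cite{ESW, BLR1, BLR2, BLR3}.

Gupta and Longhi \cite{GL1, GL2} studied the solitons that begin and end on the sheet corresponding to the brane.
Their indices $\mu_d$ undergo infinitely many wall-crossings as $x \to 0$.
The conjecture of Gupta and Longhi \cite[Conjecture 1]{GL1} is that they stabilize, and that for zero D0-brane charge the limit satisfies
\begin{equation} \label{eqn:GL}
\sum_{d \geq 1} \mu_d x^d = - \sum_{d \geq 1} N_d \log (1 - x^d),
\end{equation}
where the $N_d$ are the Ooguri-Vafa numbers.
They proved this for $\bC^3$ in a framing where the curve has one sheet and there is no wall-crossing,
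and tested it in other cases.

We prove it for all smooth semi-projective toric Calabi-Yau $3$-folds, for inner as well as outer branes, and for all D0-brane charges.
A soliton on the sheet of the brane has a homology class $h$ and a central charge $Z$.
Theorem \ref{thm:Open} says that, below an explicit bound on the mass $|Z|$,
the generating function of these solitons on a wall of generic phase is
$$\prod_{(h,Z)} \big(1 - Y^{(h,Z)}\big)^{N_h}.$$
The bound is given by areas of the holes of the amoeba of the curve.
When the K\"ahler class is scaled by $R$, it grows like $R^2$, while the mass of a given soliton grows like $R$.
For $\bC^3$ and the resolved conifold no large radius limit is needed.
In particular the numbers of \cite{Zho} are signed counts on the mirror curve,
and we get a new proof of the integrality of $N_h$ in general.

The networks are too intricate to be followed wall by wall.
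Our proof studies instead their monodromy $M$ around the circle $|x| = e^s$:
\begin{enumerate}
\item[Step 1.] Show that $\det(1-M)$ is independent of $s$, and is a Laurent polynomial with the same Newton polygon as the curve.
\item[Step 2.] Show that a soliton crossing a hole of the amoeba is heavy.
This forces $\det(1-M)$ to be the equation of the mirror curve in flat coordinates.
\item[Step 3.] Carry out both steps with coefficients in local systems built from clock and shift matrices,
and separate the D0-brane charges by Fourier inversion.
\end{enumerate}

As an application, we glue solitons travelling in opposite directions along an inner leg.
Theorem \ref{thm:Closed} shows that the resulting closed webs give the genus $0$ Gopakumar-Vafa invariants,
again for every D0-brane charge.
These webs are counted leg by leg, with a projection adapted to each leg.
We do not prove that this count equals the closed index defined in \cite{BLR1} by the jump of a single network,
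and we do not treat states with D4-brane charge.
Throughout, finitely many framings are excluded for each brane.

Several of our tools come from earlier work.
The construction of the network order by order follows \cite{GMN, BLR1} and the scattering lemma of Kontsevich-Soibelman \cite{KS}.
For ordinary spectral curves, finiteness below a given mass was studied by Kuwagaki \cite{Kuw} and Casals-Nho \cite{CN}.
The description of the mirror map by vanishing constant terms is due to Gross and Siebert \cite{GS}.
Step 1 is close in spirit to the construction of Kasteleyn operators from Lagrangians by Treumann, Williams and Zaslow \cite{TWZ}.
Step 3 resembles the treatment of quantum mirror curves at roots of unity by Hatsuda, Katsura and Tachikawa \cite{HKT}.

Section 2 recalls the disc invariants and the geometry of the mirror curve.
The networks are constructed in Section 3, and their monodromy is computed in Section 4.
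Section 5 contains the proof of the conjecture of Gupta and Longhi.
Closed invariants are treated in Section 6.

\section{Disc Invariants and the Mirror Curve}

In this section we state the mirror theorem for discs in the form we need,
and specify the curves on which networks will be drawn.

\subsection{The mirror map}

Let $\Delta \subset \bR^2$ be a convex lattice polygon and $\cP = \Delta \cap \bZ^2$.
A regular unimodular triangulation of $\Delta$ defines a smooth semi-projective toric Calabi-Yau $3$-fold $X$,
with toric divisors $D_m$, $m \in \cP$.
Put
$$\Gamma = \Big\{h \in \bZ^{\cP} : \sum_m h_m = 0\Big\}, \qquad
\deg h = (d(h), r(h)) = \sum_m h_m m \in \bZ^2.$$
The kernel of $\deg$ is identified with $H_2(X, \bZ)$ by $h_m = D_m \cdot \beta$.
The mirror curve is
$$\Sigma = \{H = 0\} \subset (\bC^*)^2, \qquad H = \sum_{m \in \cP} v_m, \qquad v_m = c_m x^{m_1}y^{m_2}.$$

Expand $\log (H/v_m)$ in powers of the $v_j/v_m$, and let $\phi_m$ be the sum of the terms of degree $(0,0)$.
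The open and closed mirror maps are together given by $u_m = v_m e^{\phi_m}$.
The flat coordinates are the monomials $u^h = \prod_m u_m^{h_m}$, $h \in \Gamma$,
and $Q^\beta = u^\beta$ are the K\"ahler parameters.
The inverse map has the form $v_m = B_m(Q)u_m$, where $B_m$ has constant term $1$.
Its other monomials are products of monomials occurring in the $\phi_j$.
Put
\begin{equation} \label{eqn:H}
\bH = \sum_m B_m(Q) u_m, \qquad L_m = \log (\bH/u_m).
\end{equation}
By construction, $L_m$ has no term of degree $(0,0)$.
This is the normalization of \cite{GS}.

\subsection{Disc invariants}

An Aganagic-Vafa brane lies on the leg of the toric diagram dual to an edge $[m,m']$ of the triangulation.
It is inner if the edge is interior, and outer otherwise.
A framing is a choice of oriented coordinates on $\bZ^2$ in which $m' = m + (0,1)$.
The disc classes are the $h \in \Gamma$ with $r(h) = 0$ and $d(h) \neq 0$, and $d(h)$ is the winding number.
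Write
$$Y^h = (-1)^{d(h) + r(h)} u^h, \qquad L = [L_m - L_{m'}]_{r = 0},$$
where the bracket selects the terms with $r(h) = 0$.
By Jensen's formula in the variable $y$, the branch of the curve along the leg is $u_{m'}/u_m = -e^{L}$.
The theorem of Fang and Liu \cite{FL} states that the disc Gromov-Witten invariants $K_h$ of the framed brane are given by
\begin{equation} \label{eqn:FL}
L = - \sum_h d(h) K_h Y^h.
\end{equation}
Orientation conventions in the literature differ by signs depending on the winding number and the framing.
We fix them by (\ref{eqn:FL}).
The Ooguri-Vafa numbers $N_h$ are defined by
\begin{equation} \label{eqn:OV}
K_h = \sum_{j | h} \frac{1}{j^2} N_{h/j}.
\end{equation}

\subsection{Admissible curves} \label{sec:Adm}

Now let the $c_m$ be complex numbers, and let $\pi: \Sigma \to \bC^*$ be the projection to $x$.
We assume:
\begin{enumerate}
\item[(A1)] The Newton polygon of $H$ is $\Delta$, it has no horizontal side,
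and the restriction of $H$ to each side has distinct roots.
\item[(A2)] The curve $\Sigma$ is smooth and $\pi$ has only simple ramification.
\end{enumerate}
Then $\pi$ is a finite map, and $\Delta$ has a unique lowest vertex $m^0$.
Write $C_s$ for the circle $|x| = e^s$, oriented counterclockwise.

The amoeba is the image of $\Sigma$ under $(\log |x|, \log |y|)$.
The Ronkin function $\cR(z)$ is the average of $\log |H|$ over the torus above $z = (s,t) \in \bR^2$.
It is convex.
The components of the complement of the amoeba, which we call holes, are convex.
On each hole $\cR$ is affine with gradient in $\cP$, and different holes have different gradients \cite{FPT, PR}.
Let $O_m$ be the hole with gradient $m$.
For $(s,t) \in O_m$, the part of $\pi^{-1}(C_s)$ where $|y| < e^t$ is a cycle.
Its class $\alpha_m \in H_1(\Sigma, \bZ)$ depends only on $m$.
We call $\Sigma$ {\em admissible} if it also satisfies:
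\begin{enumerate}
\item[(A3)] All $O_m$, $m \in \cP$, are nonempty, and $h \mapsto \sum_m h_m \alpha_m$ embeds $\Gamma$ as a direct summand of $H_1(\Sigma, \bZ)$.
\end{enumerate}
We then regard $\Gamma$ as a subgroup of $H_1(\Sigma,\bZ)$,
write $u^h$ for the monomials of the group ring of $H_1(\Sigma, \bZ)$, and put $u_m = u^{\alpha_m}$.
We set $K_h = N_h = 0$ for $h \notin \Gamma$.

For $z = (s,t)$ and a path $a$ in $\Sigma$, define
$$\nu_z(a) = \int_a (\log |y| - t)\, d\arg x - (\log |x| - s)\, d \arg y.$$
The integrand is closed on $\Sigma$, because its differential is $\im (d\log y \wedge d\log x)$.
For $h \in H_1(\Sigma, \bZ)$ put
$$d(h) = - \frac{1}{2\pi i}\int_h d\log y, \qquad r(h) = \frac{1}{2\pi i} \int_h d\log x, \qquad \deg h = (d(h), r(h)).$$
Then
\begin{equation} \label{eqn:Affine}
\nu_z(h) = \nu_0(h) - 2\pi\, z \cdot \deg h.
\end{equation}
We write $\nu_s(h)$ when $r(h) = 0$, and $\nu(h)$ when $\deg h = 0$.
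Jensen's formula gives
\begin{equation} \label{eqn:Kappa}
\begin{split}
\kappa(z) & := \int_0^{2\pi} \sum_{p \in \pi^{-1}(e^{s+i\varphi})} \min (0, \log |y(p)| - t)\, d\varphi \\
& \; = -2\pi \big(\cR(z) - m^0 \cdot z - \log |c_{m^0}|\big).
\end{split}
\end{equation}
On $O_m$ we have $\nu_z(\alpha_m) = \kappa(z)$.
Comparing gradients gives $\deg \alpha_m = m - m^0$, so our two uses of $\deg$ agree.
The affine function $\nu_z(\alpha_j)$ equals the concave function $\kappa$ on $O_j$, so it is at least $\kappa$ everywhere.
A nonconstant affine function which is nonnegative on an open set is positive there.
Hence
\begin{equation} \label{eqn:Pos}
\nu_z(\alpha_j - \alpha_m) > 0 \qquad \text{for } z \in O_m, \; j \neq m.
\end{equation}
Let $\Lambda_z$ be the ring of complex series in the $u^h$ with finitely many terms below each value of $\nu_z$.
By (\ref{eqn:Pos}), for $z \in O_m$ the series $B_j - 1$ and $L_m$ lie in $\Lambda_z$ and have positive valuation.

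\subsection{The large radius limit} \label{sec:LR}

Let $(\omega_m)$ be strictly convex heights defining the triangulation.
Take $|c_m| = e^{-R\omega_m}$, with arbitrary arguments, and let $R$ be large.
Suppose no edge of the triangulation is horizontal.
For a given brane this excludes finitely many framings.

Then $\Sigma$ is admissible.
Indeed, it is smooth and is glued from pairs of pants, one for each triangle, along necks, one for each edge \cite{Mik}.
The roots on each side of $\Delta$ have distinct absolute values.
Each pair of pants is close to a curve $1 + z_1 + z_2 = 0$, on which $x$ is a multiple of $z_1^az_2^b$ with $ab(a+b) \neq 0$.
So it contains a simple zero of $d \log x$, and this accounts for all $-\chi(\Sigma)$ zeros.
The neck of the edge $[m,m']$ has class $\alpha_{m'} - \alpha_m$.
The necks span a direct summand of $H_1(\Sigma, \bZ)$, with one relation for each triangle, which gives (A3).

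The hole $O_m$ contains the region where $|v_m| > \sum_{j \neq m} |v_j|$.
Up to a margin of bounded width, this is $R$ times the corresponding face of the toric diagram.
Also $\nu_{Rz}(h) = O(R)$ for fixed $z$ and $h \in \Gamma$, by (\ref{eqn:Affine}) and (\ref{eqn:Kappa}).

\section{Exponential Networks}

In this section we construct the network of an admissible curve for all but countably many phases.
The rules are those of \cite{GMN, BLR1}.
We keep homotopy classes of paths, and encode the signs by a local system.

\subsection{Charges and trajectories}

A {\em charge} at $x \in \bC^*$ is a homotopy class of paths $a$ in $\Sigma$, with both ends in $\pi^{-1}(x)$, such that $\int_a d\log x = 0$.
Put
$$Z(a) = \int_a \log y\, d\log x, \qquad P(a) = \int_a d\log y.$$
The central charge $Z(a)$ is independent of the initial branch of $\log y$, and $|Z(a)|$ is called the mass.
Both $Z$ and $P$ are additive under concatenation.
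When $x$ moves, the ends of $a$ move with it, and
\begin{equation} \label{eqn:dZ}
dZ(a) = P(a)\, d\log x.
\end{equation}
Integration by parts gives
\begin{equation} \label{eqn:ImZ}
\im Z(a) = \nu_{(s,t)}(a) \qquad \text{for } x \in C_s \text{ and any } t.
\end{equation}

The number $e^{P(a)}$ is the ratio of the values of $y$ at the two ends.
So $P(a) = 0$ only if $a$ is a loop with $\deg a = 0$.
By (A1), distinct sheets have distinct leading Puiseux terms at $x = 0$ and $x = \infty$.
Therefore:
\begin{equation} \label{eqn:Gap}
\parbox{0.8\textwidth}{Outside any neighborhood of the branch points, the nonzero values of $|P|$ have a positive lower bound.}
\end{equation}

We say that $a$ has phase $\theta$ if $Z(a) \in e^{i\theta}\bR_{>0}$.
Call $\theta \in (0, \pi)$ {\em generic} if:
\begin{enumerate}
\item[(G1)] No charge with $P = 0$, and no charge at a branch point, has phase $\theta$.
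\item[(G2)] If two charges $a, b$ have phase $\theta$ along a common arc, then $Z(a)/Z(b)$ is constant.
\end{enumerate}
Condition (G1) excludes countably many $\theta$.
So does (G2), because the locus where a nonconstant ratio $Z(a)/Z(b)$ is positive is a countable union of analytic arcs and points.
From now on $\theta$ is generic.

A charge of phase $\theta$ flows along a {\em trajectory}, on which its phase is constant and its mass increases.
The trajectory is an analytic curve with $d \log x/d|Z| = e^{i\theta}/P$.
By (\ref{eqn:Gap}) it has a limit point in $\bC^*$ at any finite mass, and by (G1) this is not a branch point.
So it continues for all larger masses.

Suppose the sheets $i$ and $j$ meet over a branch point.
The lifts of a small loop around it define charges $a_{ij}$ and $a_{ji}$.
Their central charges are $\pm \xi^{3/2}$ in a suitable local coordinate $\xi$.
Hence three {\em initial trajectories} leave the branch point, and their charges alternate between $a_{ij}$ and $a_{ji}$.
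Let $\cS$ be the smallest set of charges which contains those on the initial trajectories,
and is closed under the flow and under concatenation.
Its elements are called {\em solitons}.

\subsection{Finiteness}

\begin{lemma} \label{lm:Finite}
For each $E$, the solitons of mass at most $E$ form finitely many segments of trajectories.
\end{lemma}

\begin{proof}
Take small disjoint discs around the branch points.
Choose $\delta > 0$ so that up to mass $\delta$ the initial trajectories stay inside these discs and carry no composable pair of charges.
Call these solitons light.
Every soliton of mass at most $\delta$ is light, so the lemma holds for $E = \delta$.

Assume it for some $E \geq \delta$, and consider solitons of mass at most $E + \delta$.
Two compact analytic segments meet in finitely many points and arcs.
By (G2), the products of their charges therefore flow along finitely many segments.
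Let $\cS_0$ be obtained by flowing from solitons of mass at most $E$ and from products of two such solitons.
Let $\cS_{n+1}$ be obtained by flowing from products of an element of $\cS_n$ with a light soliton, in either order.
Each $\cS_n$ consists of finitely many segments.
Together they contain all solitons under consideration,
because if one factor of a product has mass greater than $E$, the other is light.

Suppose that all $\cS_n$ are nonempty.
By K\"onig's lemma there is a broken trajectory of bounded mass which absorbs a light soliton at each of infinitely many points $x_1, x_2, \dots$.
The masses of these light solitons tend to $0$, so the $x_n$ approach the set of branch points.
By (\ref{eqn:Gap}) the broken trajectory eventually stays in one disc, and $x_n$ tends to its center $b$.
Light charges become trivial when transported to $b$.
So the charges at the $x_n$ eventually all give one and the same charge $a$ at $b$,
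and by (\ref{eqn:dZ}) their central charges tend to $Z(a)$.
Their masses increase, so $a$ has phase $\theta$.
This contradicts (G1).
\end{proof}

\subsection{Wall functions}

Choose a local system $\epsilon$ with fiber $\bZ$ on the complement of the ramification points in $\Sigma$,
with monodromy $-1$ around each of them.
This amounts to choosing a spin structure.
A {\em signed path} is a homotopy class of paths in $\Sigma$, together with an isomorphism between the fibers of $\epsilon$ at its ends.
Changing the isomorphism multiplies it by $-1$.
Signed paths are multiplied by concatenation from left to right, and the product is $0$ if the ends do not match.
A path which avoids the ramification points is signed by parallel transport.

For $(s,t) \in O_m$, let $S_m$ be the monodromy of $\pi_*\epsilon$ around $C_s$, restricted to the sheets below $O_m$.
The monodromy around a branch point has determinant $1$, so $\det(-S_m) = \pm 1$ depends only on $m$.
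By (A3) we may twist $\epsilon$ by a character of $H_1(\Sigma, \bZ)$ to arrange that
\begin{equation} \label{eqn:Sign}
\det (-S_m) = 1 \qquad \text{for all } m.
\end{equation}
At large radius this says that $\epsilon$ has holonomy $-1$ around every neck.

A {\em network} assigns to each soliton $a$ an integer multiple $w(a)$ of a signed path in the class $a$.
We put $w = 0$ on other charges.
We require $w$ to be locally constant along trajectories, apart from finitely many jumps below each mass,
and write $w^-$ and $w^+$ for the incoming and outgoing values.
Group the solitons at $x$ according to the germs of their trajectories.
By (G2) each germ has a well-defined orientation.
It is called a {\em wall}, and its incoming and outgoing functions are
$$g^{\pm} = 1 + \sum_a w^{\pm}(a),$$
summed over its solitons.
Here $1$ is the sum of the constant paths over $x$, and infinite sums converge with respect to mass.
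There are two conditions:
\begin{enumerate}
\item[(N1)] At the start of an initial trajectory $w(a_{ij}) = -\tau_{ij}$,
where $\tau_{ij}$ is the lift from sheet $i$ to sheet $j$ of the small counterclockwise loop around the branch point.
\item[(N2)] At any $x$ which is not a branch point, the counterclockwise product of the factors $g^+$ on outgoing half-walls
and $(g^-)^{-1}$ on incoming half-walls is $1$.
\end{enumerate}

Call $x$ a {\em joint} if two solitons at $x$ have different germs.
By Lemma \ref{lm:Finite}, the solitons of mass at most $E$ produce finitely many joints.
At all other points, (N2) says that $w^+ = w^-$ up to mass $E$.
At a joint, the coefficient of $a$ in (N2) expresses $w^+(a) - w^-(a)$ as an integer combination of products of values of $w^\pm$ on solitons of smaller mass.
These products are again supported on $\cS$.
Induction over the finitely many masses at most $E$ which occur at joints gives the following:

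\begin{proposition}
For each generic $\theta$ there is a unique network.
\end{proposition}

The {\em holonomy} along a path in $\bC^*$ transversal to the walls is the following ordered product.
An arc between walls contributes the sum of its lifts to $\Sigma$.
A wall contributes $g$ if it is crossed from its right to its left, and $g^{-1}$ otherwise.

Condition (N2) makes the holonomy trivial around joints.
It is also trivial around branch points.
On the two sheets which meet, put $\tau = \tau_{ij} + \tau_{ji}$.
Then $\tau^2 = -1$ and $\tau_{ij}^2 = 0$, so
\begin{equation} \label{eqn:Branch}
(1 - \tau_{ij})(1 - \tau_{ji})(1 - \tau_{ij}) \cdot \tau = -\tau \cdot \tau = 1.
\end{equation}

\section{The Mirror Curve from the Monodromy of the Network}

We now compute the characteristic polynomial of the holonomy around $C_s$.
Call $s$ {\em regular} if $C_s$ avoids all branch points and joints and is transversal to all walls.
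By Lemma \ref{lm:Finite}, all but countably many $s$ are regular.

\subsection{Local systems at roots of unity} \label{sec:Rho}

Fix a base point of $\Sigma$ and a value of $\log y$ there.
Then $Z(a)$ is defined for all based loops, and
$$Z(ab) = Z(a) + Z(b) + 4\pi^2 d(a) r(b).$$
Since $H_1(\Sigma, \bZ)$ is free, there are a homomorphism $Z_0: H_1(\Sigma, \bZ) \to \bC$ and integers $k(a)$ such that
\begin{equation} \label{eqn:k}
Z(a) = Z_0([a]) + 4\pi^2 k(a), \qquad k(ab) = k(a) + k(b) + d(a)r(b).
\end{equation}
The integer $k(a)$ is the D0-brane charge, or Kaluza-Klein momentum.

Let $\zeta$ be a primitive $\ell$-th root of unity, $\ell \geq 1$.
Let $U, V$ be the $\ell \times \ell$ clock and shift matrices, so that
$VU = \zeta UV$, $U^\ell = V^\ell = 1$, and $\det U = \det V = (-1)^{\ell - 1}$.
By (\ref{eqn:k}),
$$\rho(a) = \zeta^{k(a)} U^{r(a)} V^{d(a)} u^{[a]}$$
defines a local system of rank $\ell$ on $\Sigma$ over the group ring of $H_1(\Sigma, \bZ)$.
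Let $\Fr$ be the $\bC$-algebra homomorphism $Y^h \mapsto Y^{\ell h}$.
Then
\begin{equation} \label{eqn:DetRho}
\det \rho(a) = \Fr (u^{[a]}).
\end{equation}

Signed paths act on the fibers of $\epsilon \otimes \rho$.
For regular $s$, let $M$ be the operator given in this way by the holonomy of the network around $C_s$, and put
$$F = \det (1 - M) = \sum_n (-1)^n \tr \wedge^n M.$$

\subsection{The characteristic polynomial}

Write $\wedge^n M$ as the product of the exterior powers of its factors, and expand the trace.
Each term is a multiple of some $u^h$.
The class $h$ is represented by a cycle made of solitons and of arcs over $C_s$,
with at most $\ell$ arcs on each sheet over each point.
For $z = (s,t)$, the arcs contribute at least $\ell \kappa(z)$ to $\nu_z(h)$.
So by (\ref{eqn:ImZ}),
\begin{equation} \label{eqn:Est}
\nu_z(h) \geq \ell \kappa(z) + \sin \theta \cdot (\text{total mass of the solitons in the term}).
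\end{equation}
Together with Lemma \ref{lm:Finite}, this shows that $F$ is a well-defined element of $\Lambda_z$.

\begin{lemma} \label{lm:Indep}
The series $F$ does not depend on the regular value $s$.
\end{lemma}

\begin{proof}
Fix $h$ and $s_0 \in \bR$.
It suffices to show that the coefficient of $u^h$ is the same for all regular $s$ near $s_0$.
Choose $E$ with $E \sin\theta > \nu_z(h) - \ell\kappa(z)$ for all $z = (s,0)$ with $s$ near $s_0$.
By (\ref{eqn:Est}), we may delete the solitons of mass greater than $E$ from the wall functions.

What remains is a finite graph with analytic edges.
Its vertices are branch points, joints, and points where a soliton reaches mass $E$.
In a thin annulus around $C_{s_0}$, all vertices lie on $C_{s_0}$.
Deform one boundary circle into the other, passing one vertex at a time.
Between vertices the determinant does not change, and by (\ref{eqn:Branch}) it does not change at a branch point.
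At any other vertex, by (N2), the holonomy acquires a factor which differs from $1$ by solitons of mass at least $E$.

The intermediate curves can be made of arcs of the two circles and radial segments.
As the annulus shrinks they collapse onto $C_{s_0}$.
In the limit each term of their determinants becomes a cycle over $C_{s_0}$ of the kind described above,
possibly with some solitons of mass zero, so (\ref{eqn:Est}) holds for it with $z = (s_0,0)$.
By the choice of $E$, the extra factors do not affect the coefficient of $u^h$.
\end{proof}

Suppose that $u^h$ occurs in $F$.
By Lemma \ref{lm:Indep}, (\ref{eqn:Est}) and continuity, $\nu_z(h) \geq \ell\kappa(z)$ for all $z \in \bR^2$.
Since $\cR(z) \leq \max_{m} m \cdot z + \mathrm{const}$, formulas (\ref{eqn:Affine}) and (\ref{eqn:Kappa}) give
$$z \cdot \deg h \leq \ell \max_{m \in \cP} (m - m^0) \cdot z + \mathrm{const} \qquad \text{for all } z.$$
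Thus $\deg h \in \ell(\Delta - m^0)$.
Moreover, the substitutions $u^h \mapsto \zeta^{d(h)}u^h$ and $u^h \mapsto \zeta^{r(h)}u^h$
turn $\rho$ into $U^{-1}\rho U$ and $V\rho V^{-1}$, so they fix $F$.
Hence $\deg h \in \ell \bZ^2$.
We conclude that
\begin{equation} \label{eqn:Poly}
F = \sum_{m \in \cP} B'_m \Fr(u_m),
\end{equation}
where each $B'_m$ is a series in classes of degree $(0,0)$.

\subsection{A Jensen formula for the network}

Let $I_m$ be the projection of $O_m$ to the $s$-axis.
For $s \in I_m$, the vertical line through $s$ cuts $O_m$ into two parts.
Let $A_m(s) \in (0, \infty]$ be the smaller of their areas.

\begin{lemma} \label{lm:Area}
Let $s \in I_m$.
A soliton at a point of $C_s$ with one end below $O_m$ and one end above it has mass at least $A_m(s)$.
\end{lemma}

\begin{proof}
Follow the construction of the soliton backwards.
As long as $\log |x| \in I_m$, at each product one of the factors still has its ends on opposite sides of $O_m$, and we follow that factor.
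This path cannot end at a branch point over $I_m$, because two sheets which meet there are on the same side.
So it reaches an end of $I_m$.
Along the way, $|P| \geq |\operatorname{Re} P|$ is at least the height of the vertical slice of $O_m$.
Now integrate $d|Z| = |P| \, |d\log x|$.
\end{proof}

\begin{lemma} \label{lm:Jensen}
Let $z = (s,t) \in O_m$ with $s$ regular.
Then $F/\Fr(u_m) - 1$ has positive valuation in $\Lambda_z$, and
\begin{equation} \label{eqn:Jensen}
\Big[\log \frac{F}{\Fr(u_m)}\Big]_{r=0} \equiv \sum \pm \tr_m \log g
\end{equation}
modulo terms with $\nu_z \geq A_m(s) \sin\theta$.
The sum is over the crossings of $C_s$ with walls, the sign is $+$ when $|x|$ increases along the wall,
and $\tr_m$ is the trace on the fibers of $\epsilon \otimes \rho$ over the sheets below $O_m$.
\end{lemma}

\begin{proof}
We have $\nu_z(\Fr(u_m)) = \ell\kappa(z)$.
So by (\ref{eqn:Est}) we may delete all solitons of mass at least $A_m(s)$.
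By Lemma \ref{lm:Area}, $M$ then splits as $M_- \oplus M_+$, according to the sheets below and above $O_m$.
Thus
$$F = \det(-M_-) \det(1 - M_-^{-1}) \det (1 - M_+).$$
On the terms of $\tr M_+^n$ and $\tr M_-^{-n}$, the valuation $\nu_z$ is at least a positive constant times $n$,
and $r$ equals $n$ and $-n$ respectively.
So the logarithms of the last two factors converge, have positive valuation, and have no terms with $r = 0$.
By (\ref{eqn:Sign}) and (\ref{eqn:DetRho}), the first factor is $\Fr(u_m) \exp \big(\sum \pm \tr_m \log g\big)$.
All terms in this exponent have $r = 0$ and positive valuation.
\end{proof}

\subsection{The mirror map from the network}

Let $A$ be half of the smallest area of a bounded hole.
Put $A = \infty$ if there is none, that is, if $X$ has no compact divisor.
By (A1), an unbounded hole contains a nonvertical half-strip, so $\sup_s A_m(s) = \infty$ for such a hole.
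Hence $\sup_s A_m(s) \geq A$ for all $m$.

By (G1), no soliton is a loop of degree $(0,0)$.
So the right-hand side of (\ref{eqn:Jensen}) has no term of degree $(0,0)$.
By (\ref{eqn:Pos}) and (\ref{eqn:Poly}), the series $\log (F/\Fr(u_m))$ is the same for all $z \in O_m$.
Therefore its part of degree $(0,0)$ vanishes modulo $\nu \geq A\sin\theta$.
The corresponding part of $\Fr(L_m)$ vanishes exactly.

These conditions determine the coefficients.
Let $\lambda$ be the least valuation of the differences $B'_j - \Fr(B_j)$.
Suppose that $\lambda < A \sin\theta$, and that it is attained for $j = m$.
For $z \in O_m$, both $F/\Fr(u_m)$ and $\Fr(\bH/u_m)$ are $1$ plus terms of positive valuation.
So by (\ref{eqn:Pos}),
$$\log \frac{F}{\Fr(u_m)} - \Fr(L_m) = B'_m - \Fr(B_m) + (\text{terms with } \nu_z > \lambda).$$
The part of degree $(0,0)$ of the right-hand side has valuation $\lambda$, a contradiction.
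This completes the proof of the following:

\begin{theorem} \label{thm:Curve}
For an admissible curve, a generic phase $\theta$ and a primitive $\ell$-th root of unity, we have
$$\det(1 - M) = \sum_{m \in \cP} B'_m \Fr(u_m), \qquad B'_m \equiv \Fr(B_m) \quad \text{modulo } \nu \geq A \sin \theta.$$
If $X$ has no compact divisor, then $\det(1-M) = \Fr(\bH)$.
\end{theorem}

\section{Ooguri-Vafa Invariants as Soliton Numbers}

In this section we apply Lemma \ref{lm:Jensen} to the two holes next to a brane, and read off the individual wall functions.

\subsection{Vortex indices}

Consider a framed brane, so that $m' = m + (0,1)$, and put $I = I_m \cap I_{m'}$.
For $s \in I$ and $x \in C_s$ there is exactly one point $p \in \pi^{-1}(x)$ between $O_m$ and $O_{m'}$,
because $r(\alpha_{m'} - \alpha_m) = 1$.

A {\em vortex charge} at $x$ is a pair $\gamma = (h, Z)$, where $h$ is the class of a loop $a$ at $p$ with $r(h) = 0$ and $d(h) \neq 0$,
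and $Z \in Z(a) + 4\pi^2\bZ$.
These are the charges of the kinky vortices of type $(ii,n)$ in \cite{BLR1, GL1}.
We write $j | \gamma$ if $\gamma/j$ is again a vortex charge.
Since $P = -2\pi i\, d(h)$, the trajectories of phase $\theta$ are parallel straight lines in $\log x$,
and $|x|$ increases along them exactly when $d(h) < 0$.

Take the $(p,p)$ entry of the function on the wall through $x$ in this direction, or $1$ if there is no such wall.
Replace each loop $a$ in it, signed by the identity, by the commutative monomial $(-1)^{d(a)}Y^{([a], Z(a))}$.
The result $g_p$ has integer coefficients and constant term $1$, so it factors uniquely as
\begin{equation} \label{eqn:Index}
g_p = \prod_\gamma (1 - Y^\gamma)^{\Omega_x(\gamma)} = \exp \Big(- \sum_\gamma \mu_x(\gamma) Y^\gamma \Big),
\qquad \Omega_x(\gamma) \in \bZ.
\end{equation}
Here $\gamma$ runs over the vortex charges of phase $\theta$ at $x$, and
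$$\mu_x(\gamma) = \sum_{j|\gamma} \frac{1}{j}\, \Omega_x(\gamma/j).$$
This defines the indices of any vortex charge whose phase is generic.
At a joint one may use either $g^+$ or $g^-$.
Up to sign conventions, $\mu_x(\gamma)$ is the CFIV index of \cite{GL1}.

\subsection{The proof of the conjecture of Gupta-Longhi}

Let $\gamma = (h,Z)$ be a vortex charge of generic phase $\theta$ at a point of $C_s$, and write $d = d(h)$.
Assume that
\begin{equation} \label{eqn:Small}
|Z| < \min\big(A_m(s), A_{m'}(s)\big), \qquad \nu_{s'}(h) < A \sin\theta \quad \text{for some } s' \in I.
\end{equation}
By (\ref{eqn:ImZ}), the second condition holds with $s' = s$ if $|Z| < A$.
The conditions are open, and they pass from $\gamma$ to $\gamma/j$.
Since the indices are step functions along the trajectory, we may assume that $s$ is regular.

Put the base point of \S\ref{sec:Rho} on the sheet of the brane over $C_s$, away from the walls,
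and let $\varphi \in [0, 2\pi)$ be the angle measured from it.
By (\ref{eqn:dZ}) and (\ref{eqn:k}), the vortex charges of class $h$ at angle $\varphi$ have central charges
\begin{equation} \label{eqn:Zk}
Z_0(h) + 4\pi^2 k + 2\pi d \cdot \varphi, \qquad k \in \bZ.
\end{equation}
Such a charge is divisible by $j$ if and only if $j | h$ and $j | k$.
All the numbers (\ref{eqn:Zk}) have the same imaginary part, so those of phase $\theta$ are equal to $Z$.
This happens at $|d|$ points of $C_s$, and the corresponding $k$ are $|d|$ consecutive integers.
Let $\mu_k(h)$, $k \in \bZ/d\bZ$, be the indices at these points.

Let $\zeta$ be a $d$-th root of unity, of order $\ell$.
Subtract (\ref{eqn:Jensen}) for $m'$ from (\ref{eqn:Jensen}) for $m$, and take the coefficient of $Y^h$.
The error terms do not contribute, by the first condition in (\ref{eqn:Small}).

On the left-hand side we may replace $F$ by $\Fr(\bH)$.
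Indeed, by Theorem \ref{thm:Curve} this changes the two logarithms by terms of valuation at least $A \sin\theta$
at every point of the respective hole, and we can take points over $s'$.
By (\ref{eqn:FL}), the coefficient of $Y^h$ in $\Fr(L)$ is $-(d/\ell)K_{h/\ell}$, where $K_{h/\ell} = 0$ unless $\ell | h$.

On the right-hand side only the sheet of the brane remains, and each crossing has the sign $\sgn d$.
By Lemma \ref{lm:Area}, no soliton of mass at most $|Z|$ joins this sheet to another one.
So in this range the $(p,p)$ entry of $\log g$ is the logarithm of the $(p,p)$ entry of $g$.
Since $V^d = 1$, a loop of class $h$ with label $k$ has trace $\ell \zeta^k u^h$.
The coefficient is therefore $-\sgn(d)\, \ell \sum_k \zeta^k \mu_k(h)$.
We obtain
\begin{equation} \label{eqn:Fourier}
\sum_{k \in \bZ/d\bZ} \zeta^k \mu_k(h) = \frac{|d|}{\ell^2} K_{h/\ell}.
\end{equation}

Let $\sigma_\ell(k)$ be the sum of $\zeta^{-k}$ over the primitive $\ell$-th roots of unity.
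Then $\sum_{\ell | j} \sigma_\ell(k)$ is $j$ if $j | k$, and $0$ otherwise.
Fourier inversion and (\ref{eqn:OV}) give
$$\mu_k(h) = \sum_{\ell | h} \frac{\sigma_\ell(k)}{\ell^2} K_{h/\ell}
= \sum_{j | h} \frac{N_{h/j}}{j^2} \sum_{\ell | j} \sigma_\ell(k)
= \sum_{j | h, \; j | k} \frac{N_{h/j}}{j}.$$
That is, $\mu_x(\gamma) = \sum_{j | \gamma} N_{h/j}/j$.
The same formula holds for every $\gamma/j$.
Comparing with (\ref{eqn:Index}), we arrive at our main result:

\begin{theorem} \label{thm:Open}
Consider an admissible mirror curve and a framed inner or outer brane.
If $\gamma = (h,Z)$ is a vortex charge at $x$ which has generic phase and satisfies (\ref{eqn:Small}), then
$$\Omega_x(\gamma) = N_h.$$
In particular, the index does not depend on the D0-brane charge.
\end{theorem}

We now apply this in the setting of \S\ref{sec:LR}.
Let $s_0$ be an interior point of the projection of the leg.
There is $c > 0$ such that $A$, $A_m(Rs_0)$ and $A_{m'}(Rs_0)$ are at least $cR^2$ for large $R$.
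For a fixed phase, a vortex charge of class $h \in \Gamma$ on $C_{Rs_0}$ has mass $O(R)$.
If $N_h \neq 0$, then $\nu_{Rs_0}(h) > 0$ because $L$ has positive valuation, so such charges exist for every phase.

For an outer brane, say with its puncture at $x = 0$, we can also fix $R$ and let $x \to 0$ along a ray.
For a vortex charge with $d > 0$ transported along the ray, $\theta \to \pi/2$ and $|Z| = 2\pi d|s| + O(1)$.
The two holes have infinite area towards the puncture, and their heights over $s \leq Rs_0$ are at least $c'R$ for some $c' > 0$.
So (\ref{eqn:Small}) holds for small $|x|$, with $s' = Rs_0$, once $R$ is large in terms of $h$.

\begin{corollary} \label{cor:LR}
Let $X$ be a smooth semi-projective toric Calabi-Yau $3$-fold with an inner or outer brane,
in a framing for which no edge of the triangulation is horizontal.
\begin{enumerate}
\item For large $R$, every vortex charge $(h,Z)$ on $C_{Rs_0}$ with generic phase and $|Z| < cR^2$ has index $\Omega = N_h$.
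In particular all $N_h$ are integers.
\item Let the brane be outer, with its puncture at $x = 0$.
Fix a disc class $h$ with $d(h) > 0$, and let $R$ be large in terms of $h$.
As $x \to 0$ along a ray, through points where the phase is generic,
the index $\Omega$ of any vortex charge of class $h$ stabilizes to $N_h$.
\end{enumerate}
\end{corollary}

For the charges with $k = 0$, the second statement is (\ref{eqn:GL}).

\subsection{The resolved conifold}

For the resolved conifold with an outer brane in framing $f$, the curve is
$$1 + y + xy^{-f} + Qxy^{-f-1} = 0.$$
Its polygon has a horizontal side only for $f = -1$.
The ramification points are the roots of $(f+1)(1+y)(y+Q) + (Q-1)y$,
and the discriminant of this quadratic is $(Q-1)((f+2)^2Q - f^2)$.
All four lattice points are vertices, so all holes exist.
The differences of adjacent $\alpha_m$ are the loops around the four punctures of a sphere, so (A3) holds.

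Here $A = \infty$.
The two holes next to the brane contain two-dimensional cones, so $A_m(s)$ and $A_{m'}(s)$ grow at least quadratically as $s \to -\infty$.
Hence (\ref{eqn:Small}) holds near $x = 0$ without any large radius assumption.
Combining Theorem \ref{thm:Open} with \cite[Theorem 4.1]{Zho}, we get:

\begin{corollary}
Let $f \neq -1$, $Q \neq 0, 1$ and $(f+2)^2Q \neq f^2$.
As $x \to 0$ along a ray, through points where the phase is generic,
the index $\Omega$ of any vortex charge of winding number $d > 0$ and curve degree $b$ stabilizes to the number $N_{b,d}$ determined by
$$\sum_{j | (b,d)} \frac{N_{b/j, d/j}}{j^2} = (-1)^{fd + b}\, \frac{\prod_{i=1}^{d-1} (fd + b + i)}{d \cdot b!\, (d-b)!}
\qquad (0 \leq b \leq d).$$
For other $b$ it stabilizes to $0$.
\end{corollary}

For even $f$ these are the numbers $d^{(f)}_{b,d}$ of \cite{Zho}.
For odd $f$ the two conventions differ by the substitution $x \mapsto -x$ in the disc potential.

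The same argument applies to the curve $1 + y + xy^{-f} = 0$ of $\bC^3$ for $f \neq 0, -1$, and gives the case $b = 0$.
These are exactly the framings in which the curve has more than one sheet, for which (\ref{eqn:GL}) was left open in \cite{GL1}.

\section{Gopakumar-Vafa Invariants from Two-Way Streets}

A closed web appears when two solitons run along the same line in opposite directions.
Such a line is called a two-way street \cite{GMN}.
In this section we count the two-way streets on the inner legs.

\subsection{Counting two-way streets}

We work near the large radius limit.
A {\em closed charge} is a pair $\gamma = (\beta, Z)$ with $\beta \in H_2(X, \bZ) \subset \Gamma$ and $Z = Z_0(\beta) + 4\pi^2k$, $k \in \bZ$.
It is divisible by $j$ if and only if $j | \beta$ and $j | k$.
A loop of degree $(0,0)$ lifts to a loop in the space of $(\log x, \log y)$, and $Z$ is its symplectic area.
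So closed charges are unchanged by $SL_2(\bZ)$ changes of coordinates.

For each interior edge $e$ of the triangulation, let $C_e \subset X$ be the corresponding compact curve.
Choose a framing of the brane on this leg and a circle as in Corollary \ref{cor:LR}, with one constant $c$ for all $e$.
Let $\gamma$ be a closed charge with $\im Z > 0$ and $|Z| < cR^2$.
Define
\begin{equation} \label{eqn:Phi}
\Phi_e(\gamma) = \sum_x \sum_{\gamma_1 + \gamma_2 = \gamma} d(h_1)\, \mu_x(\gamma_1)\, \mu_x(\gamma_2).
\end{equation}
Here $x$ runs over the circle, and $\gamma_i = (h_i, Z_i)$ are vortex charges at $x$ with the same phase as $Z$ and with $d(h_1) > 0$.
The weight $d(h_1)$ is the mass per unit length of the street, divided by $2\pi$.
The phase of $Z$ is not generic, so $\mu_x(\gamma_i)$ means the limit from nearby points of the circle where the phase of $\gamma_i$ is generic.
Since $|Z_i| \leq |Z|$, this limit exists by Theorem \ref{thm:Open}.

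Fix $h_1 + h_2 = \beta$ with $d = d(h_1) > 0$.
We may assume that both classes have positive valuation on the circle, since otherwise all the $K_{h_1/\ell}K_{h_2/\ell}$ vanish.
By (\ref{eqn:Zk}), their contribution to (\ref{eqn:Phi}) is
$$d \sum_{k_1 \in \bZ/d\bZ} \mu_{k_1}(h_1)\, \mu_{k - k_1}(h_2)
= \sum_{\ell | d} \sigma_\ell(k) \frac{d^2}{\ell^4} K_{h_1/\ell} K_{h_2/\ell},$$
where we have used (\ref{eqn:Fourier}).
Therefore
\begin{equation} \label{eqn:PhiG}
\Phi_e(\gamma) = \sum_{\ell | \beta} \frac{\sigma_\ell(k)}{\ell^2} G_e(\beta/\ell), \qquad
G_e(\beta) = \sum_{\substack{h_1 + h_2 = \beta \\ d(h_1) > 0}} d(h_1)^2 K_{h_1}K_{h_2}.
\end{equation}

The numbers $G_e(\beta)$ do not depend on the framing.
Indeed, by (\ref{eqn:FL}),
$$\sum_\beta G_e(\beta) Q^\beta = -\frac{1}{4\pi i} \oint L^2\, d\log x,$$
with the integral taken around the neck.
A change of framing adds a multiple of $dL$ to $d\log x$, and $L^2 dL$ is exact.

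\subsection{Comparison with Gromov-Witten invariants}

The genus $0$ Gromov-Witten invariant $GW_\beta$ of $X$ is a sum over trees, given by localization \cite{GP} for the Calabi-Yau torus.
The Gopakumar-Vafa invariants are defined by $GW_\beta = \sum_{j | \beta} n_{\beta/j}/j^3$.
We claim that $G_e(\beta)$ is the same sum, with each tree weighted by its total degree over $C_e$.

Let $m + (1, -f)$ and $m + (-1, f')$ be the third vertices of the two triangles containing $e = [m,m']$.
Let $p_\pm$ be the corresponding fixed points, and $h_\pm$ the classes of the basic discs centered at them.
Then $d(h_\pm) = \pm 1$ and $h_+ + h_- = [C_e]$.
Specialize the torus weights so that at $p_+$ the tangent line of $C_e$ has weight $1$ and the normal line of $D_{m'}$ has weight $f$.
The localization formula for discs \cite{FL} states that for $d > 0$,
\begin{equation} \label{eqn:Loc}
\sum_\beta K_{dh_\pm + \beta}\, Q^\beta = K_{dh_\pm}\, J_\pm(\pm 1/d),
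\end{equation}
where
$$J_\pm(\hbar) = 1 + \sum_{\beta \neq 0} Q^\beta \Big\langle \frac{[p_\pm]}{\hbar(\hbar - \psi)} \Big\rangle_{0,1,\beta}.$$
With the signs fixed by (\ref{eqn:FL}),
$$K_{dh_+} = \frac{(-1)^{df}}{d \cdot d!} \prod_{j=1}^{d-1}(j + df), \qquad
K_{dh_-} = -\frac{(-1)^{df'}}{d \cdot d!} \prod_{j=1}^{d-1}(j - df').$$

The normal bundle of $C_e$ has degrees $f - f'$ and $f' - f - 2$.
The tree consisting of one edge of degree $d$ over $C_e$ therefore contributes
$$\frac{(-1)^{d(f'-f) + 1}}{d \cdot d!^2} \prod_{j=1}^{d-1} (j + df)(j - df') = d\, K_{dh_+}K_{dh_-}.$$
Attaching arbitrary trees at its two ends multiplies this by $J_+(1/d)\, J_-(-1/d)$.
So the sum over trees with a marked edge over $C_e$, weighted by the degree of that edge, is
$$\sum_{d > 0} d^2 K_{dh_+}K_{dh_-}\, Q^{d[C_e]} J_+(1/d)\, J_-(-1/d).$$
By (\ref{eqn:Loc}), the coefficient of $Q^\beta$ in this series is $G_e(\beta)$.

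For fixed $\beta$, the weighted sum over trees is a rational function of the ratio $f$ of the torus weights.
We have shown that it equals $G_e(\beta)$ for all but finitely many integers $f$.
Since $G_e(\beta)$ is independent of the framing, the claim holds for all weights.
The degrees of a tree over the curves $C_e$ add up to its class, so
$$\sum_e G_e(\beta)\, [C_e] = GW_\beta \cdot \beta.$$
Substituting in (\ref{eqn:PhiG}) gives
$$\sum_e \Phi_e(\gamma)\, [C_e] = \sum_{\ell | \beta} \frac{\sigma_\ell(k)}{\ell^3}\, GW_{\beta/\ell} \cdot \beta
= \sum_{j | \beta} \frac{n_{\beta/j}}{j^3} \sum_{\ell | j} \sigma_\ell(k) \cdot \beta.$$
Evaluating the inner sum, we obtain:

\begin{theorem} \label{thm:Closed}
Let $X$ be a smooth semi-projective toric Calabi-Yau $3$-fold, and let $R$ be large.
For every closed charge $\gamma = (\beta, Z)$ with $\im Z > 0$ and $|Z| < cR^2$,
$$\sum_e \Phi_e(\gamma)\, [C_e] = \Big( \sum_{j | \gamma} \frac{n_{\beta/j}}{j^2} \Big) \beta \qquad \text{in } H_2(X, \bQ).$$
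In particular, if $\gamma$ is primitive, the two-way streets of charge $\gamma$ add up to $n_\beta \cdot \beta$,
whatever its D0-brane charge.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AKV} M. Aganagic, A. Klemm, C. Vafa,
{\em Disk instantons, mirror symmetry and the duality web}, arXiv:hep-th/0105045.

\bibitem{AV} M. Aganagic, C. Vafa,
{\em Mirror symmetry, D-branes and counting holomorphic discs}, arXiv:hep-th/0012041.

\bibitem{BLR1} S. Banerjee, P. Longhi, M. Romo,
{\em Exploring 5d BPS spectra with exponential networks}, arXiv:1811.02875.

\bibitem{BLR2} S. Banerjee, P. Longhi, M. Romo,
{\em Exponential BPS graphs and D-brane counting on toric Calabi-Yau threefolds: Part I}, arXiv:1910.05296.

\bibitem{BLR3} S. Banerjee, P. Longhi, M. Romo,
{\em Exponential BPS graphs and D-brane counting on toric Calabi-Yau threefolds: Part II}, arXiv:2012.09769.

\bibitem{CN} R. Casals, Y. J. Nho,
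{\em Spectral networks and Betti Lagrangians}, arXiv:2504.08144.

\bibitem{ESW} R. Eager, S. A. Selmani, J. Walcher,
{\em Exponential networks and representations of quivers}, arXiv:1611.06177.

\bibitem{EO} B. Eynard, N. Orantin,
{\em Computation of open Gromov-Witten invariants for toric Calabi-Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, arXiv:1205.1103.

\bibitem{FL} B. Fang, C.-C. M. Liu,
{\em Open Gromov-Witten invariants of toric Calabi-Yau 3-folds}, Comm. Math. Phys. 323 (2013), arXiv:1103.0693.

\bibitem{FLZ} B. Fang, C.-C. M. Liu, Z. Zong,
{\em On the remodeling conjecture for toric Calabi-Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem{FPT} M. Forsberg, M. Passare, A. Tsikh,
{\em Laurent determinants and arrangements of hyperplane amoebas}, Adv. Math. 151 (2000).

\bibitem{GMN} D. Gaiotto, G. W. Moore, A. Neitzke,
{\em Spectral networks}, arXiv:1204.4824.

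\bibitem{GP} T. Graber, R. Pandharipande,
{\em Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{GS} M. Gross, B. Siebert,
{\em Local mirror symmetry in the tropics}, arXiv:1404.3585.

\bibitem{GL1} K. Gupta, P. Longhi,
{\em Vortices on cylinders and warped exponential networks}, arXiv:2407.08445.

\bibitem{GL2} K. Gupta, P. Longhi,
{\em Linking disks, spinning vortices and exponential networks of augmentation curves}, arXiv:2412.14901.

\bibitem{HKT} Y. Hatsuda, H. Katsura, Y. Tachikawa,
{\em Hofstadter's butterfly in quantum geometry}, arXiv:1606.01894.

\bibitem{KLMVW} A. Klemm, W. Lerche, P. Mayr, C. Vafa, N. Warner,
{\em Self-dual strings and $N=2$ supersymmetric field theory}, arXiv:hep-th/9604034.

\bibitem{KS} M. Kontsevich, Y. Soibelman,
{\em Affine structures and non-archimedean analytic spaces}, arXiv:math/0406564.

\bibitem{Kuw} T. Kuwagaki,
{\em On the generic existence of WKB spectral networks/Stokes graphs}, arXiv:2408.05399.

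\bibitem{Mik} G. Mikhalkin,
{\em Decomposition into pairs-of-pants for complex algebraic hypersurfaces}, Topology 43 (2004).

\bibitem{OV} H. Ooguri, C. Vafa,
{\em Knot invariants and topological strings}, arXiv:hep-th/9912123.

\bibitem{PR} M. Passare, H. Rullg{\aa}rd,
{\em Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004).

\bibitem{TWZ} D. Treumann, H. Williams, E. Zaslow,
{\em Kasteleyn operators from mirror symmetry}, arXiv:1810.05985.

\bibitem{Yu} S. Yu,
{\em Open/closed BPS correspondence and integrality}, arXiv:2307.13542.

\bibitem{Zho} J. Zhou,
{\em Open string invariants and mirror curve of the resolved conifold}, arXiv:1001.0447.

\end{thebibliography}

\end{document}
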